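\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ups}{\upsilon}
\newcommand{\wt}{\widetilde}

\title[The maximum of a Poissonian field: a short proof]
{A short proof of the Cook--Gu theorem on the maximum of
Poissonian log-correlated fields}
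\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_n(t)=\sum_{j\le n}f(e^{\tau_j}t+\ups_j)$, where $f$ is periodic, the
$\tau_j$ form a Poisson process, and the $\ups_j$ are independent uniform
phases. Cook and Gu proved that the maximum of $X_n$ on $[-1,1]$ equals
$c_1n+c_2\tau_n-(c_3+o_{\P}(1))\log n$ and identified the constants. We give
a short proof. The main step is a pointwise bound on the joint density of the
phases at two points, which decouples barrier events without altering them.
Apart from textbook inequalities, the only input is the persistence theorem of
Mallein and Mi{\l}o\'s for a random walk above a quenched wall, whose exponent
enters the definition of $c_3$. The proof applies to Lipschitz $f$ and does
not need the H\"older hypothesis of the original theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

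\section{Introduction}

\subsection{Motivation}

For many logarithmically correlated fields, the maximum has the expansion that
Bramson \cite{Br} found for branching Brownian motion: a deterministic linear
term, followed by a logarithmic correction that reflects the exponent $3/2$ in
the ballot theorem. Fields whose frequencies are sampled sparsely and at random
can behave differently. A basic example of such a field is the log-modulus of
the characteristic polynomial of a random permutation matrix, whose frequencies
are the cycle lengths. Cook and Zeitouni \cite{CZ} found the leading order of
its maximum.

Cook and Gu \cite{CG} introduced a stationary model of this kind. Let
$0<\tau_1<\tau_2<\cdots$ be the points of a Poisson process of unit rate, and
let $\ups_1,\ups_2,\dots$ be uniform on $[0,1)$, independent of one another
and of $\tau=(\tau_j)$. For a $1$-periodic function $f:\R\to\R$ of mean zero,
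put
\[
X_n(t)=\sum_{j\le n}f(e^{\tau_j}t+\ups_j),\qquad t\in\R .
\]
They showed that the randomness of the frequencies makes the centering of the
maximum random and changes its logarithmic correction. The purpose of this note
is to prove their theorem by a much shorter argument.

\subsection{Main result}

Let $\lambda(\theta)=\log\int_0^1e^{\theta f(u)}\,du$, and suppose that
$\theta_*>0$ solves
\begin{equation}\label{eq:theta}
\theta_*\lambda'(\theta_*)-\lambda(\theta_*)=1 .
\end{equation}
A solution exists whenever $f(\ups_1)$ has no atoms, because
$\theta\lambda'(\theta)-\lambda(\theta)$ then increases from $0$ to $\infty$.
For independent standard Brownian motions $\mathsf B$ and $\mathsf W$, the
limit
\[
\gamma(\beta)=-\lim_{t\to\infty}\frac1{\log t}
\log\P\big(\mathsf B_s+1\ge\beta\mathsf W_s\text{ for all }s\le t
\,\big|\,\mathsf W\big)
\]
exists almost surely and is deterministic \cite[Theorem 1.1]{MM1}. Set
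\[
\sigma=\theta_*\sqrt{\lambda''(\theta_*)},\qquad
\gamma_*=\gamma(1/\sigma),\qquad \phi_*=\tfrac12+2\gamma_* .
\]

\begin{theorem}\label{thm:main}
Let $f$ be Lipschitz, $1$-periodic and of mean zero, and let $\theta_*>0$
satisfy \eqref{eq:theta}. Then
\[
\max_{t\in[-1,1]}X_n(t)=\frac{\lambda(\theta_*)}{\theta_*}\,n
+\frac1{\theta_*}\,\tau_n
-\Big(\frac{\phi_*}{\theta_*}+o_{\P}(1)\Big)\log n,
\]
where $o_{\P}(1)$ tends to zero in probability as $n\to\infty$.
\end{theorem}

The main theorem of \cite{CG} is the case in which $f$ is smooth and
$f(\ups_1)$ has a H\"older continuous distribution function.

\subsection{Related literature}

The only earlier proof known to us is that of \cite{CG}, and we keep its
outline. From it we take the view of $\tau$ as a random environment, the first
moment argument for the upper bound, and the removal of a few initial terms in
the lower bound. We also take its key idea of decorrelating the field with the
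randomness that remains after the $\tau_j$ are rounded. Conditioning on the
number of frequencies in each logarithmic cell appears earlier in \cite{CZ}.

Mallein and Mi{\l}o\'s \cite{MM2} proved the analogue of
Theorem~\ref{thm:main} for branching random walks in a time-inhomogeneous
random environment. Like them, we estimate barrier probabilities only up to
factors $n^{o(1)}$, and Section~\ref{sec:barrier} follows their decomposition
of an excursion into three blocks. Kriechbaum \cite{Kr} proved tightness for
that model using much finer barrier comparisons, which \cite{CG} adapts and
which we do not need. A preprint of Lu \cite{Lu} applies the estimates of
Mallein and Miłoś to a different field, that of a random permutation with a
prescribed number of cycles.

The other devices we use are standard. Curved barriers go back to \cite{Br},
and a barrier that steps down halfway is used by A\"{\i}d\'ekon and Shi
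\cite{AS}. Second moments of exponential integrals restricted to a barrier
event are familiar from multiplicative chaos; see Berestycki \cite{Be}. The
bound for a monotone density reduced modulo one is the classical estimate in
Poincar\'e's roulette problem \cite[Section II.8]{Fe}.

\subsection{Organization}

Section~\ref{sec:ideas} explains where the argument departs from \cite{CG}.
Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of
Theorem~\ref{thm:main}. They use a decoupling inequality, proved in
Section~\ref{sec:decouple}, and two random walk estimates, proved in
Section~\ref{sec:barrier}.

\subsection{Notation}

Constants $C$ depend only on $f$ and may differ between occurrences. We take
$n$ large throughout, and a.a.s.\ means with probability tending to one. For
nonnegative random variables, we write $A_n\preceq A_n'$, or
$A_n'\succeq A_n$, if for every $\delta>0$ we have $A_n\le n^\delta A_n'$
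a.a.s. In particular, $A_n\preceq1$ if $A_n$ is bounded in probability.
Probability and expectation with $\tau$ held fixed are written $\P^\tau$ and
$\E^\tau$.

\subsubsection*{The tilted measure}
Let $\T=\R/\Z$ and $g=\theta_*f-\lambda(\theta_*)$. By the definitions of
$\lambda$, $\theta_*$ and $\sigma$,
\begin{equation}\label{eq:g}
\int_\T e^g=1,\qquad\int_\T g\,e^g=1,\qquad\int_\T(g-1)^2e^g=\sigma^2>0 .
\end{equation}
Put $\tau_0=0$. For $u\in\T^n$ and $0\le j\le n$, define
\[
G_j(u)=\sum_{i\le j}g(u_i),\qquad Y_j(u)=G_j(u)-\tau_j,\qquad
\mu(du)=e^{G_n(u)}\,du .
\]
Thus $\mu$ is a product probability measure on $\T^n$. A set defined in terms
of the $Y_j$ depends on $\tau$, so its $\mu$-measure is a random variable.

The phase vector at $t$ is $\xi(t)=(e^{\tau_j}t+\ups_j)_{j\le n}\in\T^n$. It
is uniformly distributed under $\P^\tau$. The centered field is
\[
H_j(t)=Y_j(\xi(t))=\theta_*X_j(t)-\lambda(\theta_*)j-\tau_j ,
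\]
and Theorem~\ref{thm:main} says that
$\max_{[-1,1]}H_n=-(\phi_*+o_{\P}(1))\log n$.

\section{Some ideas of the proof}\label{sec:ideas}

Under $\mu$, the process $Y$ is a centered random walk minus the frozen walk
$(\tau_j-j)$. It makes a negative excursion of length $n$ with probability
about $n^{-\phi_*}$, and the first and second moment methods turn this exponent
into the logarithmic correction. Most of \cite{CG} is devoted to the second
moment. Three changes shorten that step.

\emph{We decouple the phases themselves.} In \cite{CG}, the values of $f$ at
two points are decoupled by Fourier inversion and discretization. This enlarges
the barrier events, and a stability estimate is needed to shrink them back.
However, the $j$th phases at $s$ and $t$ differ by $e^{\tau_j}(t-s)$. Once
$\tau_j$ is resampled in its unit cell, this difference has a monotone density
on its support. It follows that the two phases have joint density at most
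$1+3e^{-\tau_j}/|s-t|$ on $\T^2$. This bound applies to all events and weights
at once, with no enlargement.

\emph{We define the branching time by the decoupling error.} The error from the
terms after $\ell$ is controlled by $r_\ell/|s-t|$, where
$r_\ell=\sum_{\ell<j\le n}e^{-\tau_j}$. We say that $s$ and $t$ branch at time
$\ell$ if $r_\ell\le|s-t|<r_{\ell-1}$. This range of distances has length
exactly $e^{-\tau_\ell}$, which cancels the factor $e^{\tau_\ell}$ coming from
the first $\ell$ terms. No estimate on the gaps or clusters of $\tau$ enters
this calculation.

\emph{We leave room for errors of size $n^{o(1)}$.} We first find a high point
in an interval of length $n^\eps$, and then rescale at a cost of
$O(\eps\log n)$. The spare factor $n^\eps$ means that we need only the
exponents of two barrier probabilities. This replaces the Gaussian couplings
and the comparisons up to powers of $\log n$ in \cite[Section 6]{CG}. We do not
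recover those finer estimates, and the theorem does not require them.

\section{Upper bound}\label{sec:upper}

The upper bound in Theorem~\ref{thm:main} follows from the next proposition by
bounded convergence.

\begin{prop}[Quenched upper bound]\label{prop:upper}
For every $\eps>0$,
\[
\P^\tau\Big(\max_{[-1,1]}H_n\ge-(\phi_*-\eps)\log n\Big)\preceq n^{-\eps}.
\]
\end{prop}

We use the following estimate, proved in Section~\ref{sec:barrier}.

\begin{lemma}[Barrier upper bound]\label{lem:D}
The set
\[
\cD=\Big\{u\in\T^n:\ \max_{j\le n}Y_j(u)\le\log^5n,\quad
Y_n(u)\ge-\log^5n\Big\}
\]
satisfies $\mu(\cD)\preceq n^{-\phi_*}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\Lambda_j=\sum_{i\le j}e^{\tau_i}$. The function $H_j$ is
$C\Lambda_j$-Lipschitz. Hence there is a grid $\Sigma_j\subset[-1,1]$,
determined by $\tau$, with $|\Sigma_j|\le C\Lambda_j$ and
$\max_{[-1,1]}H_j\le\max_{\Sigma_j}H_j+1$. We have
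$\E^\tau e^{H_j(s)}=e^{-\tau_j}$ and $\Lambda_j\le ne^{\tau_j}$ for $j\le n$,
so Markov's inequality and a union bound give
\[
\P^\tau\Big(\max_{1\le j\le n}\max_{[-1,1]}H_j>\log^5n\Big)
\le Cn^2e^{-\log^5n}.
\]
Suppose that this event fails and that
$\max_{[-1,1]}H_n\ge-(\phi_*-\eps)\log n$. Then for some $s\in\Sigma_n$, the
vector $\xi(s)$ lies in
\[
\cD\cap\{Y_n\ge-(\phi_*-\eps)\log n-1\}.
\]
On this set the density of $\mu$ is at least $e^{\tau_n-1}n^{\eps-\phi_*}$, so
its Lebesgue measure is at most $e^{1-\tau_n}n^{\phi_*-\eps}\mu(\cD)$. The
probability in the proposition is therefore at most
\[
Cn^2e^{-\log^5n}+C\Lambda_ne^{-\tau_n}\,n^{\phi_*-\eps}\mu(\cD).
\]
Since $\E[\Lambda_ne^{-\tau_n}]=\sum_{i\le n}2^{i-n}\le2$,
Lemma~\ref{lem:D} completes the proof.
\end{proof}

\section{Lower bound}\label{sec:lower}

We begin by resampling each arrival time within its unit cell. Let
$V_1,V_2,\dots$ be uniform on $[0,1)$, independent of one another and of
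everything above. Put
\[
T_j=\lfloor\tau_j\rfloor+V_j,\qquad
\wt\xi(t)=(e^{T_j}t+\ups_j)_{j\le n}\in\T^n,\qquad
\wt H_n(t)=Y_n(\wt\xi(t)).
\]
The functions $Y_j$ are still defined with the original $\tau$. Under
$\P^\tau$, the $T_j$ are independent and each $\wt\xi(t)$ is uniform on $\T^n$.

\begin{lemma}[Resampling]\label{lem:resample}
There is a process $H_n^\circ$ with the law of $H_n$ such that
$\E\sup_{\R}|H_n^\circ-\wt H_n|\le C$.
\end{lemma}

\begin{proof}
Given the number of its points in each cell $[i,i+1)$, a Poisson process
consists of independent uniform points in those cells. So if $\pi$ is the
permutation that puts $(T_j)$ in increasing order, then
$(T_{\pi(j)},\ups_{\pi(j)})_{j\ge1}$ has the law of
$(\tau_j,\ups_j)_{j\ge1}$. Set
\[
H_n^\circ(t)=\sum_{j\le n}g(e^{T_{\pi(j)}}t+\ups_{\pi(j)})-T_{\pi(n)} .
\]
The permutation $\pi$ moves indices only within cells. Hence
$|T_{\pi(n)}-\tau_n|<1$, and the sums in $H_n^\circ$ and $\wt H_n$ differ only
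in terms from the cell containing $\tau_n$. The expected number of such terms
is at most
\[
\sum_{j\ge1}\P(|\tau_j-\tau_n|<1)\le1+2\sum_{i\ge1}\P(\tau_i<1)=3 .
\]
The lemma follows because $g$ is bounded.
\end{proof}

\begin{prop}[Quenched lower bound]\label{prop:lower}
For every $\eps>0$,
\[
\P^\tau\Big(\max_{[0,n^\eps]}\wt H_n\ge-\phi_*\log n\Big)\longrightarrow1
\quad\text{in probability.}
\]
\end{prop}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $\eps>0$. Proposition~\ref{prop:lower} and Lemma~\ref{lem:resample} give
\begin{equation}\label{eq:long}
\max_{[0,n^\eps]}H_n\ge-(\phi_*+\eps)\log n\qquad\text{a.a.s.}
\end{equation}
Let $m=\lceil2\eps\log n\rceil$, and let $H'$ be the copy of $H$ built from
$(\tau_{m+j}-\tau_m,\ups_{m+j})_{j\ge1}$. Then
\[
H_n(t)=H_m(t)+H'_{n-m}(e^{\tau_m}t).
\]
By the law of large numbers, $m/2\le\tau_m\le2m$ a.a.s. On that event,
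$e^{\tau_m}\ge n^\eps$ and $|H_m|\le Cm$. Applying \eqref{eq:long} to
$H'_{n-m}$, we obtain $\max_{[0,1]}H_n\ge-(\phi_*+C\eps)\log n$ a.a.s. This
suffices, since $\eps$ is arbitrary.
\end{proof}

The proof of Proposition~\ref{prop:lower} uses two lemmas, proved in
Sections~\ref{sec:barrier} and~\ref{sec:decouple} respectively. Put
$x=\sqrt{\log n}$ and define the barrier
\[
b_j=2x-\min(j,n-j)^{1/3}-\one_{\{j>n/2\}}\,\phi_*\log n,\qquad1\le j\le n .
\]

\begin{lemma}[Barrier lower bound]\label{lem:E}
The set
\[
\cE=\big\{u\in\T^n:\ Y_j(u)\le b_j\text{ for }1\le j\le n,\quad
Y_n(u)\ge-\phi_*\log n\big\}
\]
satisfies $\mu(\cE)\succeq n^{-\phi_*}$.
\end{lemma}

\begin{lemma}[Path decoupling]\label{lem:decouple}
Fix $\tau$ and $0\le\ell\le n$, and let $r_\ell=\sum_{\ell<j\le n}e^{-\tau_j}$.
Let $\Phi,\Psi:\T^n\to[0,\infty)$ be measurable, and suppose that $\Psi$ does
not depend on the first $\ell$ coordinates. Then for all $s\ne t$,
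\[
\E^\tau\big[\Phi(\wt\xi(s))\,\Psi(\wt\xi(t))\big]
\le\exp\Big(\frac{3r_\ell}{|s-t|}\Big)
\int_{\T^n}\Phi(u)\,du\int_{\T^n}\Psi(u)\,du .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $L=n^\eps$, $w=e^{G_n}\one_{\cE}$ and $p=\int w(u)\,du=\mu(\cE)$. Consider
\[
Z=\int_0^Lw(\wt\xi(t))\,dt,\qquad\text{so that}\qquad\E^\tau Z=Lp .
\]
If $Z>0$, then $\wt\xi(t)\in\cE$ for some $t\in[0,L]$, and at that point
$\wt H_n(t)\ge-\phi_*\log n$.

The second moment of $Z$ is the integral of
$\E^\tau[w(\wt\xi(s))w(\wt\xi(t))]$ over pairs $s\ne t$ in $[0,L]$. Since
$r_0>r_1>\dots>r_n=0$, we can write
\[
\E^\tau Z^2=J_0+J_1+\dots+J_n,
\]
where $J_0$ comes from the pairs with $|s-t|\ge r_0$, and $J_\ell$ for
$\ell\ge1$ comes from those with $r_\ell\le|s-t|<r_{\ell-1}$. We prove the
following two bounds below.

\begin{claim}[Early-branching pairs]\label{claim:early}
$J_0\le(Lp)^2\big(1+C\sqrt{r_0/L}\big)$.
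\end{claim}

\begin{claim}[The remaining pairs]\label{claim:rest}
$J_1+\dots+J_n\preceq Lp\,n^{-\phi_*}$.
\end{claim}

We have $\E r_0\le\sum_{j\ge1}2^{-j}=1$, so $r_0/L\to0$ in probability. By
Lemma~\ref{lem:E}, $p>0$ a.a.s.\ and $n^{-\phi_*}/(Lp)\preceq n^{-\eps}$. The
claims therefore give $\E^\tau Z^2\le(1+o_{\P}(1))(Lp)^2$. By the
Cauchy--Schwarz inequality,
\[
\P^\tau(Z>0)\ge\frac{(\E^\tau Z)^2}{\E^\tau Z^2}\ge1-o_{\P}(1).\qedhere
\]
\end{proof}

\subsection{Early-branching pairs (Proof of Claim~\ref{claim:early})}

Apply Lemma~\ref{lem:decouple} with $\ell=0$ and $\Phi=\Psi=w$. Since
$e^{3y}\le1+C\sqrt y$ for $0\le y\le1$,
\[
J_0\le p^2\int_0^L\!\!\int_0^L\Big(1+C\sqrt{\frac{r_0}{|s-t|}}\Big)\,ds\,dt
\le p^2\big(L^2+CL^{3/2}\sqrt{r_0}\big),
\]
as claimed.\qed

\subsection{The remaining pairs (Proof of Claim~\ref{claim:rest})}

For $1\le\ell\le n$, let $\cE_\ell$ be the set of $u\in\T^n$ that agree with
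some element of $\cE$ in all coordinates after the $\ell$th. This set is
compact and contains $\cE$. On $\cE$ we have $G_\ell\le\tau_\ell+b_\ell$, so
\[
w\le\Psi_\ell:=e^{\tau_\ell+b_\ell}\,e^{G_n-G_\ell}\,\one_{\cE_\ell}.
\]
The function $\Psi_\ell$ does not depend on the first $\ell$ coordinates.
Because $\int e^g=1$, its integral is $e^{\tau_\ell+b_\ell}\mu(\cE_\ell)$.
Lemma~\ref{lem:decouple} now gives
\[
\E^\tau\big[w(\wt\xi(s))\,w(\wt\xi(t))\big]
\le e^3\,p\,e^{\tau_\ell+b_\ell}\mu(\cE_\ell)
\qquad\text{when }s\ne t\text{ and }|s-t|\ge r_\ell .
\]
The pairs contributing to $J_\ell$ have area at most
$2L(r_{\ell-1}-r_\ell)=2Le^{-\tau_\ell}$. Hence
\begin{equation}\label{eq:Jl}
J_\ell\le2e^3Lp\,e^{b_\ell}\mu(\cE_\ell).
\end{equation}

Changing $\ell$ coordinates changes each $Y_j$ by at most $2\ell\|g\|_\infty$.
Thus $\cE_\ell\subset\cD$ for $\ell\le\log^4n$. For larger $\ell$ we use only
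$\mu(\cE_\ell)\le1$. Splitting the sum at $\log^4n$ and at $n/2$, we get
\[
\sum_{\ell=1}^ne^{b_\ell}\mu(\cE_\ell)
\le e^{2x}\Big(\mu(\cD)\log^4n+ne^{-\log^{4/3}n}
+n^{-\phi_*}\sum_{i\ge0}e^{-i^{1/3}}\Big)\preceq n^{-\phi_*},
\]
by Lemma~\ref{lem:D} and $e^{2x}=n^{o(1)}$. Together with \eqref{eq:Jl}, this
proves the claim.\qed

\section{Path decoupling}\label{sec:decouple}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
Let $\alpha_j$ and $\beta_j$ be the $j$th coordinates of $\wt\xi(s)$ and
$\wt\xi(t)$. Under $\P^\tau$, the pairs $(\alpha_j,\beta_j)$ are independent.
Within each pair, $\alpha_j$ is uniform and independent of $T_j$, while
$\beta_j-\alpha_j=(t-s)e^{T_j}$ modulo one.

Put $a=|s-t|e^{\lfloor\tau_j\rfloor}$. The variable $|s-t|e^{T_j}$ has density
$1/y$ on $[a,ea)$. The density of its reduction modulo one is thus a sum of
values $1/y$ over points of $[a,ea)$ spaced one apart. The first term is at
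most $1/a$. Each later term is at most $\int_{y-1}^ydz/z$, so the later terms
sum to at most $\int_a^{ea}dz/z=1$. Therefore $(\alpha_j,\beta_j)$ has a
density on $\T^2$ bounded by
\[
1+\frac1a\le\exp\Big(\frac{3e^{-\tau_j}}{|s-t|}\Big).
\]
Multiplying over $j>\ell$ shows that
$(\alpha_1,\dots,\alpha_n,\beta_{\ell+1},\dots,\beta_n)$ has density at most
$\exp(3r_\ell/|s-t|)$ on $\T^{2n-\ell}$. Integrating
$\Phi(\alpha)\Psi(\beta)$ against this density gives the lemma.
\end{proof}

\section{Barrier probability estimates}\label{sec:barrier}

It remains to prove Lemmas~\ref{lem:D} and~\ref{lem:E}, which concern a single
random walk. They are versions of \cite[Theorem 3.3]{MM2}. Our walk does not
satisfy all the standing assumptions of that paper, so we derive them in full
from the random walk form of the limit defining $\gamma$. The following is
\cite[Theorem 1.11]{MM1} in the case of two independent walks.

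\begin{theorem}[Mallein--Mi{\l}o\'s]\label{thm:MM}
Let $B$ and $W$ be independent random walks started at $0$, each with centered
i.i.d.\ steps. Suppose that $B_1$ has variance $\sigma^2>0$, that $W_1$ has
variance $1$, and that $\E e^{c|B_1|}+\E e^{c|W_1|}<\infty$ for some $c>0$.
Let $h:\N\to\N$ satisfy $h(j)=o(j^{1/2-\delta})$ for some $\delta>0$. Let
$x_k\uparrow\infty$ with $x_k=k^{o(1)}$, and let $0\le a<a'\le\infty$. Then
$S=B-W$ satisfies, almost surely as $k\to\infty$,
\[
\P\Big(S_j\ge h(j)-x_k\text{ for all }j\le k,\quad
a\sqrt k<S_k<a'\sqrt k\ \Big|\ W\Big)=k^{-\gamma(1/\sigma)+o(1)} .
\]
\end{theorem}

In our setting, put $B_j=G_j-j$ and $W_j=\tau_j-j$, so that $Y=B-W$. By
\eqref{eq:g}, under $\mu$ the steps of $B$ are i.i.d., bounded and centered,
with variance $\sigma^2$. The steps of $W$ are centered exponential variables
of variance $1$.

Let $k=\lfloor n/3\rfloor$ and $N=n-2k$, so that $k\le N\le k+2$. Define
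\[
S_j=-Y_j,\quad S_j'=Y_n-Y_{n-j}\quad(0\le j\le k),\qquad
M_i=B_{k+i}-B_k\quad(0\le i\le N).
\]
These three processes depend on disjoint blocks of coordinates, so they are
independent under $\mu$. Theorem~\ref{thm:MM} applies to $S$ through the pair
$(-B,-W)$, with $\mu$ as the conditional law given $W$. It applies to $S'$ with
convergence in probability, because $(B_n-B_{n-j},W_n-W_{n-j})_{j\le k}$ has
the law of $(B_j,W_j)_{j\le k}$.

For the middle block we use the Berry--Esseen theorem. For every interval $I$
and every $1\le j\le n$, it gives
\begin{equation}\label{eq:BE}
\Big|\mu(B_j\in I)-\int_I\frac{e^{-y^2/(2\sigma^2j)}}{\sigma\sqrt{2\pi j}}\,dy
\Big|\le\frac C{\sqrt j},
\qquad\text{and hence}\qquad
\mu(B_j\in I)\le\frac{C(1+|I|)}{\sqrt j}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
The events $\{\min_{j\le k}S_j\ge-\log^6k\}$ and $\{S_k>0\}$ are increasing in
the independent steps of $S$, so they are positively correlated by Harris's
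inequality \cite{Ha}. Theorem~\ref{thm:MM}, with $h\equiv1$, $x_k=1+\log^6k$
and $(a,a')=(0,\infty)$, then gives
\[
\mu\Big(\min_{j\le k}S_j\ge-\log^6k\Big)\,\mu(S_k>0)\preceq n^{-\gamma_*}.
\]
Since $W_k/\sqrt k$ is bounded in probability, \eqref{eq:BE} shows that
$\mu(S_k>0)\succeq1$. Hence
$\mu(\min_{j\le k}S_j\ge-\log^6k)\preceq n^{-\gamma_*}$. The same argument
applies to $S'$.

On $\cD$, both $S$ and $S'$ stay above $-2\log^5n\ge-\log^6k$, and
$|Y_n|\le\log^5n$. Given the two outer blocks, the last condition confines
$M_N$ to an interval of length $2\log^5n$. By \eqref{eq:BE} and independence,
\[
\mu(\cD)\preceq n^{-\gamma_*}\cdot n^{-\gamma_*}\cdot n^{-1/2}\log^5n
\preceq n^{-\phi_*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:E}]
Fix $R\ge1$. We work on the event that $\max_{j\le n}|W_j|\le R\sqrt k$, which
has probability at least $1-4/R^2$ by Kolmogorov's maximal inequality. Let
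$K\ge16R$ be a constant, to be chosen in terms of $R$ and $f$.

\emph{The outer blocks.} Let $\cA\subset\T^n$ be the event that
\[
S_j,\,S'_j\ge j^{1/3}-x\quad(0\le j\le k)
\qquad\text{and}\qquad
S_k,\,S'_k\in\big(K\sqrt k,(K+1)\sqrt k\big).
\]
Theorem~\ref{thm:MM}, with $h(j)=\lceil j^{1/3}\rceil$ and
$x_k=\sqrt{\log k}\le x$, gives $\mu(\cA)\succeq n^{-2\gamma_*}$.

Fix values of the outer blocks for which $\cA$ holds. We have
\[
Y_n=S'_k-S_k+M_N-(W_{n-k}-W_k).
\]
So the condition $0\le Y_n+\phi_*\log n\le x$ says that $M_N$ lies in a certain
interval $I$ of length $x$. Since $|S_k'-S_k|<\sqrt k$, we have
$I\subset[-4R\sqrt k,4R\sqrt k]$. We claim that $\cE$ occurs whenever
\begin{equation}\label{eq:middle}
M_N\in I\qquad\text{and}\qquad\max_{i\le N}M_i\le\tfrac12K\sqrt k .
\end{equation}
Indeed, in that case $Y_n\ge-\phi_*\log n$, and for large $n$,
\begin{align*}
Y_j&=-S_j\le x-j^{1/3}\le b_j&&(1\le j\le k),\\
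Y_j&=-S_k+M_{j-k}-(W_j-W_k)\le-\sqrt k\le b_j&&(k<j<n-k),\\
Y_j&=Y_n-S'_{n-j}\le2x-\phi_*\log n-(n-j)^{1/3}=b_j&&(n-k\le j\le n).
\end{align*}

\emph{The middle block.} Since $x\to\infty$, \eqref{eq:BE} gives
$\mu(M_N\in I)\ge c_Rx/\sqrt k$ for large $n$, where $c_R>0$ depends only on
$R$ and $f$. Suppose that $M_N\in I$ but \eqref{eq:middle} fails. Then
$M_N\le K\sqrt k/4$, so either
\[
\max_{i\le N/2}M_i>\tfrac12K\sqrt k
\qquad\text{or}\qquad
\max_{N/2<i\le N}(M_i-M_N)>\tfrac14K\sqrt k .
\]
Each of these events has probability at most $C/K^2$ by Kolmogorov's
inequality, and each depends on only one half of the steps of $M$. Given that
half, the probability that $M_N\in I$ is at most $Cx/\sqrt k$, by
\eqref{eq:BE} applied to the other half. Thus \eqref{eq:middle} has probability
at least $(c_R-C/K^2)x/\sqrt k$, uniformly in the outer blocks.

Choose $K$ so that $C/K^2\le c_R/2$. Then
$\mu(\cE)\ge\mu(\cA)\,c_Rx/(2\sqrt k)$ on the event fixed at the start.
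Consequently, for every $\delta>0$,
\[
\liminf_{n\to\infty}\P\big(\mu(\cE)\ge n^{-\phi_*-\delta}\big)\ge1-4/R^2 .
\]
Letting $R\to\infty$ proves the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
E.~A\"{\i}d\'ekon and Z.~Shi.
Weak convergence for the minimal position in a branching random walk: a simple
proof. \emph{Period. Math. Hungar.} 61 (2010), 43--54.

\bibitem{Be}
N.~Berestycki.
An elementary approach to Gaussian multiplicative chaos.
\emph{Electron. Commun. Probab.} 22 (2017), no.~27.

\bibitem{Br}
M.~Bramson.
Maximal displacement of branching Brownian motion.
\emph{Comm. Pure Appl. Math.} 31 (1978), 531--581.

\bibitem{CG}
N.~A. Cook and H.~Gu.
On the maximum of Poissonian log-correlated fields.
arXiv preprint, November 2026.

\bibitem{CZ}
N.~Cook and O.~Zeitouni.
Maximum of the characteristic polynomial for a random permutation matrix.
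\emph{Comm. Pure Appl. Math.} 73 (2020), 1660--1731.

\bibitem{Fe}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II,
2nd ed. Wiley, 1971.

\bibitem{Ha}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{Kr}
X.~Kriechbaum.
Tightness for branching random walk in time-inhomogeneous random environment.
arXiv:2205.11643.

\bibitem{Lu}
Z.~Lu.
Spectral extremes under exact cycle conditioning.
arXiv:2609.13331.

\bibitem{MM1}
B.~Mallein and P.~Mi{\l}o\'s.
Brownian motion and random walk above quenched random wall.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1877--1916.
Theorem numbers refer to arXiv:1507.08578.

\bibitem{MM2}
B.~Mallein and P.~Mi{\l}o\'s.
Maximal displacement of a supercritical branching random walk in a
time-inhomogeneous random environment.
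\emph{Stochastic Process. Appl.} 129 (2019), 3239--3260. arXiv:1507.08835.

\end{thebibliography}

\end{document}
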